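# Exponential localisation of energy in a two-dimensional FPU-type lattice up to time $\mu^{-5}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallone and Pasquali proved that, for the electrical transmission lattice in the KP-II regime, energy placed in one mode of wave number $\mu$ satisfies $\mathcal E_k(t)\le C\mu^4e^{-\rho|k|}+C\mu^{4+\gamma}$, with $\gamma<1/2$, for times of order $\mu^{-3}$. We remove the algebraic remainder and extend the time to order $\mu^{-5}$. The data may have any size at the KP scale. The same result follows for the one-dimensional FPU chain.

## 1. Introduction

Let $L_1,L_2$ be odd. The electrical transmission lattice on $\mathbb Z_{L_1}\times\mathbb Z_{L_2}$ is
$$\frac{dQ}{dt}=-\Delta P,\qquad \frac{dP}{dt}=-(Q+\alpha Q^2+\beta Q^3),\tag{1.1}$$
where $Q,P$ are real and $\Delta$ is the nearest-neighbour Laplacian. Write $Q_j=\sum_k\hat Q_ke^{2\pi i(j_1k_1/L_1+j_2k_2/L_2)}$ with $|k_i|<L_i/2$, and put
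$$\mu=\frac2{L_1},\qquad \omega_k^2=4\sin^2\frac{\pi k_1}{L_1}+4\sin^2\frac{\pi k_2}{L_2},\qquad \mathcal E_k=2\big(|\hat Q_k|^2+\omega_k^2|\hat P_k|^2\big).$$
These are the specific mode energies of [GP]. The KP regime, called $\sigma=2$ there, is $L_2\asymp L_1^2$.

### Previous results

The main theorem of Gallone and Pasquali [GP, Theorem 2.1] treats $\alpha\neq0$ in the KP regime, with specific energy $C_0\mu^4$ initially in the mode $(1,1)$. For $0<\gamma<1/2$, fixed $T_0$ and small $\mu$, it gives
$$\mathcal E_k(t)\le C_1\mu^4e^{-\rho|k|}+C_2\mu^{4+\gamma},\qquad |t|\le T_0\mu^{-3}.\tag{1.2}$$
I know of no later improvement. The KP-II approximation theorems [HP, PS] for infinite lattices concern the same time scale.

More is known for the one-dimensional chain.

- Bambusi and Ponno [BP1] proved the analogue of (1.2), with remainder $\mu^5$.
- Bambusi and Maspero [BM] used the Toda lattice to remove the remainder and reach times $\mu^{-4}$, for sufficiently small $C_0$. When $\beta$ has exactly its Toda value, their time is $\mu^{-6}$.
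- Hairer and Lubich [HL] reach longer times at much smaller energies.
- Gallone and Ponno [GPo] propose $\mu^{-5}$ as the presumably optimal time scale for localisation.
- Bambusi and Ponno [BP2] allow a small total energy $E$ independent of the length, for times slightly below $E^{-1}$. In the present scaling $E^{-1}\asymp\mu^{-3}$.
- On the infinite chain, Hong and Jang [HJ] justify KdV at low regularity for a logarithmically extended time.

### New results

**Theorem 1.** Fix $\alpha\ne0$, $\beta\in\mathbb R$, $\Lambda\ge1$ and $C_0,\rho_0>0$. There are $\mu_0,T,C,\rho>0$, depending only on these numbers, with the following property. Let $\mu<\mu_0$ and $\Lambda^{-1}\le L_2/L_1^2\le\Lambda$. Suppose that $\mathcal E_{(0,0)}(0)=0$ and
$$\mathcal E_k(0)\le C_0\mu^4e^{-\rho_0|k|}\quad(k_1\neq0),\qquad \mathcal E_k(0)\le C_0\mu^8e^{-\rho_0|k|}\quad(k_1=0).$$
Then the solution of (1.1) exists for $|t|\le T\mu^{-5}$, and on this interval
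$$\mathcal E_k(t)\le C\mu^4e^{-\rho|k|}\quad(k_1\neq0),\qquad \mathcal E_k(t)\le C\mu^8e^{-\rho|k|}\quad(k_1=0).$$

The data of [GP] satisfy the hypotheses, whether one excites the pair $\pm(1,1)$ or all four modes $(\pm1,\pm1)$. So (1.2) holds with $C_2=0$, with $C_1,\rho$ independent of $T_0$, and for a time longer by a factor of order $\mu^{-2}$. Since $\mu^{-3}$ is the time on which the packet forms, the theorem shows that the packet long outlives its formation.

**Corollary 2.** Consider the periodic FPU chain with an odd number $L$ of particles, zero total momentum, and potential $r^2/2+\alpha r^3/3+\beta r^4/4$, where $\alpha\ne0$. Suppose the specific mode energies are initially at most $C_0L^{-4}e^{-\rho_0|k|}$, with $C_0$ arbitrary. Then for large $L$ they stay below $CL^{-4}e^{-\rho|k|}$ for $|t|\le TL^5$.

*Proof.* Let $Q_j$ be the bond elongations and write the momenta as $p_j=P_{j-1}-P_j$. This gives a solution of (1.1) independent of $j_2$. Apply Theorem 1 with $L_1=L$ and $L_2=L^2$. ∎

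This reaches the time scale proposed in [GPo]. We do not claim that $\mu^{-5}$ is optimal, and we do not treat the other regimes of [GP].

### Method and credits

We do not approximate the lattice trajectory by a KP-II trajectory. Instead we construct an explicit conserved quantity of KP-II for each high Fourier mode. We then correct it so that its drift along the lattice flow is $O(\mu^2)$ in KP time and loses only one derivative. A slowly decreasing radius of analyticity absorbs this loss, as in the Cauchy–Kovalevskaya theorem.

The conserved quantities are residues of the logarithm of a perturbation determinant, taken at the double points of the free heat curve. That curve is studied in [Kr, FKT], and the use of perturbation determinants follows [KVZ]. Weights that are nearly constant on low modes come from [Pö]. The remaining modes are controlled by a principal eigenvalue, through the Miura transform for KP-II (see [KM]).

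## 2. Rescaled equations

Put $\varepsilon=\pi\mu$, $\ell=L_1^2/(\pi L_2)$ and $\tau=\varepsilon^3t/24$. A dot denotes $d/d\tau$. Relabel the modes as
$$k=(\xi,\eta)=(k_1,\ell k_2)\in\Gamma:=\mathbb Z\times\ell\mathbb Z,\qquad |k|=|\xi|+|\eta|.$$
The lattice frequencies fill the *zone* $|\xi|<\pi/\varepsilon$, $|\eta|<2\pi/\varepsilon^2$. Their sums are reduced to the zone, which does not increase $|\cdot|$.

The mean of $Q$ stays zero, so we omit $k=0$. A frequency is *regular* if $\xi\ne0$ and *transverse* otherwise. Let $\mathcal T$ be the set of transverse frequencies. Define
$$s_1=\frac2\varepsilon\sin\frac{\varepsilon\xi}2,\qquad s_2=\frac2\varepsilon\sin\frac{\varepsilon^2\eta}4,\qquad \nu(k)=\pm\sqrt{s_1^2+s_2^2},$$
with the sign of $\xi$, or of $\eta$ if $\xi=0$. The function $|\nu|=\omega/\varepsilon$ is periodic and subadditive. In the zone, $|\nu|\asymp|\xi|+\varepsilon|\eta|$ and $|\nu|\le|k|$.

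For a *wave* $j=(k,\sigma)$ with $\sigma=\pm$, set
$$\nu_j=\sigma\nu(k),\qquad \varpi_j=24\varepsilon^{-2}\nu_j,\qquad a_j=2\alpha\varepsilon^{-2}(\hat Q_k-i\varepsilon\nu_j\hat P_k).$$
Then $\overline{a_{k,\sigma}}=a_{-k,\sigma}$ and $\mathcal E_k=\frac{\varepsilon^4}{4\alpha^2}\sum_\sigma|a_{k,\sigma}|^2$. With $\hat q_k=a_{k,+}+a_{k,-}$ and $\beta'=\beta/(4\alpha^2)$, equation (1.1) becomes
$$\dot a_j=i\varpi_ja_j+3i\nu_j\big(\widehat{q^2}+\beta'\varepsilon^2\widehat{q^3}\big)_k.\tag{2.1}$$
This system is invariant under exchanging the two signs $\sigma$ and reversing time.

Let $u^\sigma=\sum_{\xi\ne0}a_{k,\sigma}e^{i(\xi x+\eta y)}$. It is a real trigonometric polynomial with zero $x$-mean. We compare the equation for $u^+$ with KP-II:
$$\dot u=Y_1u+Y_2u,\qquad Y_1u=24\varepsilon^{-2}u_x+u_{xxx}+3\partial_x^{-1}u_{yy},\qquad Y_2u=3(u^2)_x.$$
We also regard $Y_1,Y_2$ as derivations acting on functions of $u$. Apart from transport, the lattice and KP dispersion relations are
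$$\phi(k)=24\varepsilon^{-2}(\nu(k)-\xi),\qquad \phi^0(k)=-\xi^3+3\eta^2/\xi.$$
A direct computation gives the Lax identity [Dr]
$$[\partial_y-\partial_x^2-u,\ \mathsf A_0+\mathsf A_1]=Y_1u+Y_2u,\tag{2.2}$$
where $\mathsf A_0=24\varepsilon^{-2}\partial_x+4\partial_x^3$ and $\mathsf A_1=6u\partial_x+3u_x+3(\partial_x^{-1}u_y)$.

We write $\langle z\rangle=1+|z|$. Norms without a subscript are $\ell^2$ norms.

## 3. Conserved quantities for KP-II

Fix a regular $b\in\Gamma$ and put $v_b=\eta_b/\xi_b$. For $c\in\Gamma$ define
$$p_b(c)=\xi_c(\xi_c-\xi_b)+i(\eta_c-v_b\xi_c),\qquad \mathsf P(c)=p_b(c)+z_1\Big(1-\frac{\xi_c}{\xi_b}\Big)+z_2\frac{\xi_c}{\xi_b},$$
where $|z_1|,|z_2|\le\frac14\min(1,\ell)$. Thus $\mathsf P(0)=z_1$ and $\mathsf P(b)=z_2$.

For every other $c$ we have $|\mathsf P(c)-p_b(c)|\le\frac12|p_b(c)|$. Indeed, if $\xi_c\notin\{0,\xi_b\}$, the coefficients of $z_1,z_2$ are bounded by $|\mathrm{Re}\,p_b(c)|$. Otherwise $|p_b(c)|\ge\ell$. Hence
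$$|\mathsf P(c)|^{-1}\le C\langle p_b(c)\rangle^{-1}\quad\text{on the torus } |z_1|=|z_2|=\tfrac14\min(1,\ell).\tag{3.1}$$

Let $u$ be a real trigonometric polynomial with zero $x$-mean, viewed as the matrix $(u_{c-c'})$. Let $\mathsf R$ be the diagonal matrix $\mathsf P^{-1}$. Integrating over the torus in (3.1), define
$$\mathrm{Tr}\,\mathsf M=\sum_c\frac1{(2\pi i)^2}\oint\!\!\oint\mathsf M_{cc}\,dz_1dz_2,\qquad J_{b,n}(u)=\frac1n\mathrm{Re}\,\mathrm{Tr}(\mathsf Ru)^n.$$

The quantity $\frac1n\mathrm{Tr}(\mathsf Ru)^n$ is a sum over closed paths $c_1,\dots,c_n$ in $\Gamma$. Each step $m$ is regular and carries the factor $u_m$. By Cauchy's theorem, only paths visiting both $0$ and $b$ contribute. In particular the sum is finite, $J_{b,1}=0$ and $J_{b,2}=|u_b|^2$.

By (3.1), the coefficient of a path is at most
$$\mathsf w\prod_i\langle p_b(c_i)\rangle^{-1/10},\qquad\text{where}\quad \mathsf w:=\frac{C^n}n\prod_i\langle p_b(c_i)\rangle^{-9/10}.\tag{3.2}$$
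We mark the first visit to $0$ and the first visit to $b$. The marks cut the path into two *arcs*.

**Lemma 3.** For all $n\ge2$, $\ Y_1J_{b,n}+Y_2J_{b,n-1}=0$.

*Proof.* Up to an additive constant, $\mathsf P$ is the matrix of $\partial_y-(\partial_x+iz)^2$, with $z$ affine in $(z_1,z_2)$. Replace $\partial_x$ by $\partial_x+iz$ in the operators in (2.2). This gives
$$Y_1u=[\mathsf P,\mathsf A_1]+[\mathsf A_0,u],\qquad Y_2u=[\mathsf A_1,u].$$
All the matrices are banded, and all but finitely many of their entries are holomorphic in the bidisc. So $\mathrm{Tr}$ is cyclic on their products. Since $\mathsf A_0$ commutes with $\mathsf R$,
$$\mathrm{Tr}\big((\mathsf Ru)^{n-1}\mathsf R\,Y_1u\big)=\mathrm{Tr}\big(((\mathsf Ru)^{n-1}-(u\mathsf R)^{n-1})\mathsf A_1\big)=-\mathrm{Tr}\big((\mathsf Ru)^{n-2}\mathsf R\,Y_2u\big).$$
Take real parts. ∎

To sum over $n$ for large data, let $A\geq1$ be an integer and let $V\ge A$. Divide the regular frequencies into
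$$\mathcal S=\{|\xi|\le A,\ |\eta/\xi|\le V\},\qquad \mathcal G=\{|\xi|\le A,\ V<|\eta/\xi|\le V+2A\},$$
and the remaining set $\mathcal H$. Note that $\#\mathcal G\le C(A,\Lambda)$, independently of $V$. For a sequence $g$, let $g^\flat=A^{-1/20}g$ on $\mathcal S$ and $g^\flat=g$ elsewhere.

**Lemma 4.** Number the steps $m_1,\dots,m_n$ starting from the marked visit to $0$. There is $C_1=C_1(\Lambda)$ such that, for all nonnegative sequences $g_i$,
$$\sum_{b\in\mathcal H}\ \sum_{\text{paths}}\mathsf w\prod_ig_i(m_i)\le C_1^n\prod_i\|g_i^\flat\|.$$

*Proof.* Every step $m\in\mathcal S$ has an endpoint $c$ with $|p_b(c)|\ge A$:

- If $|\xi_b|>A$, one endpoint has $\xi_c\notin\{0,\xi_b\}$. There $|\mathrm{Re}\,p_b|\ge|\xi_b|-1\geq A$.
- Otherwise $|v_b|>V+2A$, so $\mathrm{Im}\,p_b$ changes by at least $2A$ along the step.

Each vertex belongs to two steps. So the factor $\prod\langle p_b(c_i)\rangle^{-1/10}$, taken out of $\mathsf w$, lets us replace every $g_i$ by $g_i^\flat$. The exponent $4/5$ remains. Summing first in $\eta_c$ gives
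$$\sum_c\langle p_b(c)\rangle^{-8/5}\le C\sum_{\xi\in\mathbb Z}\langle\xi(\xi-\xi_b)\rangle^{-3/5}\le C,$$
uniformly in $b$.

Rotate the path so that it starts at the marked $0$. This map is at most $n$-to-one, which cancels the factor $1/n$. Apply Cauchy–Schwarz in the interior vertices of the first arc. If that arc has $p$ steps, its total contribution is at most
$$C^p\big((g_1^\flat)^2*\dots*(g_p^\flat)^2\big)(b)^{1/2}.$$
The $\ell^2_b$ norm of this expression is at most $C^p\prod_{i\le p}\|g_i^\flat\|$. The second arc is treated in the same way. Apply Cauchy–Schwarz in $b$ and sum over $p$. ∎

## 4. Bootstrap hypothesis and bookkeeping

Define
$$f_k=\Big(\sum_\sigma|a_{k,\sigma}|^2\Big)^{1/2}\times\begin{cases}1,&k\text{ regular},\\(\varepsilon^2|k|)^{-1},&k\text{ transverse},\end{cases}$$
and set $f=0$ outside the zone. We use the submultiplicative weight
$$w_k=e^{\rho|k|}(1+\rho_*|k|)^r,\qquad \rho\in[\rho_*/2,\rho_*].$$
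The number $\rho_*\le1$ will be so small that $w\le2$ on $\mathcal S\cup\mathcal G$. The bootstrap hypothesis is
$$\|f\|_{\ell^2(\mathcal S)}\le R+1,\qquad \|wf\|_{\ell^2(\mathcal G\cup\mathcal H)}\le\kappa,\qquad \|wf\|_{\ell^2(\mathcal T)}\le M.\tag{H}$$

Fix $\kappa=\kappa(\Lambda)$ such that
$$2\kappa C_1\le\tfrac12,\qquad 2\sum_{n\ge3}n^2C_1^n(2\kappa)^{n-2}\le\tfrac1{400}.$$
We shall take $A$ so large that $2(R+1)A^{-1/20}\le\kappa$. Then (H) implies that $U:=(wf\mathbf 1_{\xi\ne0})^\flat$ satisfies $\|U\|\le2\kappa$.

Let $\theta\in\{0,1\}$. Along either arc of a path, $w_b\le\prod w_{m_i}$ and $|b|^{\theta/2}\le\sum|m_i|^{\theta/2}$. Lemma 4 therefore gives
$$\sum_\sigma\sum_{b\in\mathcal H}|b|^\theta w_b^2\sum_{n\ge3}|J_{b,n}(u^\sigma)|\le\frac1{400}\big\||k|^{\theta/2}U\big\|^2.\tag{4.1}$$

### Terms and sizes

Fix $b$ in the zone. Abbreviate $a_b=a_{b,+}$, $\nu_b=\nu(b)$ and $\varpi_b=\varpi_{b,+}$.

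A *half* is a coefficient times an ordered product $a_{j_1}\cdots a_{j_p}$ whose frequencies add up to $b$. A *term* is a half times the conjugate of a half, with conjugates written as $a_{-k,\sigma}$. Its *phase* is $\Omega=\sum\varpi_j$, summed over all its factors. A path gives a term through its two arcs.

In each half, one factor of largest frequency is called *leading*. The others are *minor*. Put
$$D=2+\sum_{\text{minor factors}}|k|.$$
The two leading frequencies of a term lie within $D$ of $b$ and $-b$, in the periodic distance. A half $H$ is assigned the phase, the value of $D$ and the other attributes of the term $\bar a_bH$.

We write $F\preceq G$, or $F=O_D(G)$, if $|F|\le CD^C G$ with $C$ depending only on $\Lambda$ and $\beta'$.

- A term has *size* $S$ if its coefficient is $\preceq S$.
- A term is *negligible* if its modulus is $\preceq\varepsilon^2|b|\prod f_k$, the product running over its factors.

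A sum has one of these properties if all its terms do.

Differentiating a term along the nonlinear part of (2.1), or along $Y_2$, replaces one factor by two or three. We call this a *substitution*. We use three rules.

**(R1)** A substitution does not decrease $D$, by the triangle inequality. It multiplies the coefficient by $O_D(1+|\nu_b|)$. A cubic substitution gains a further factor $\varepsilon^2$.

**(R2)** A transverse factor satisfies $|a_{k,\sigma}|\le\varepsilon^2|k|f_k\le2\pi f_k$.

**(R3)** A small absolute constant $\delta\in(0,\frac12)$ is fixed in Section 5. Every coefficient below is bounded by a fixed power of $D/\varepsilon$. Hence terms with $D>\varepsilon^{-\delta}$ have size $\varepsilon^{10}$ and are negligible. We never correct such terms, and we assume $D\le\varepsilon^{-\delta}$ when estimating phases.

We call a sum *admissible* if it consists of boundedly many sums of the following two kinds, or their real parts.

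**(A)** Terms of degree at most $44$, each ordered product occurring boundedly often.

**(B)** Terms obtained from the paths of $J_{b,n}$, with $n\ge42$ and $b\in\mathcal H$, by at most two substitutions and a change of coefficient. For these terms, all bounds on coefficients and moduli are understood after division by the path weight $\mathsf w$.

**Lemma 5.** For each $b$, let $F_b$ be an admissible sum of terms of modulus $\preceq|b|^\theta\prod f_k$, where $\theta\in\{0,1\}$. Suppose $r$ exceeds the exponent in $\preceq$ by at least $100$. Then (H) implies
$$\sum_bw_b^2|F_b|\le C\big\||k|^{\theta/2}wf\big\|^2,$$
with absolute convergence. The constant is independent of $\varepsilon$ and of $\rho\in[\rho_*/2,\rho_*]$. If only regular factors occur, then $f$ may be restricted to regular frequencies and $C$ is independent of $M$.

*Proof.* Consider a half with $p$ factors and leading frequency $k^0$. Let $d$ be the sum of $|k|$ over its minor factors. We have $|b|\le\sum|k|\le p|k^0|$ and $\prod_{\rm minor}(1+\rho_*|k|)\ge\rho_*(1+d)$. Therefore
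$$|b|^{\theta/2}w_b\le\rho_*^{-r}p^{r+1}(1+d)^{-r}\,|k^0|^{\theta/2}\prod w_k.$$
The factors $(1+d)^{-r}$ from the two halves absorb $D^C$. They also supply a factor $\langle k\rangle^{-2}$ for each of up to $50$ minor factors. By (H) and Cauchy–Schwarz, $\langle k\rangle^{-2}wf$ is bounded in $\ell^1$.

For kind (A), apply Young's inequality to each half and then Cauchy–Schwarz in $b$.

For kind (B), at most four steps of the path are substituted or contain a leading factor. Sum over the factors descending from each such step. By Young's inequality, the result is an $\ell^2$ sequence. Its norm is at most $C\||k|^{\theta/2}wf\|$ if the step contains a leading factor, and at most $C$ otherwise. Every other step carries $wf\mathbf 1_{\xi\ne0}$. There are polynomially many choices of positions. Lemma 4 now gives the claim, with the convergent factor $\sum_nn^{C}C_1^n(2\kappa)^{n-4}$. ∎

For fixed $\varepsilon$, the same bounds justify all termwise differentiations below.

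### The higher terms of $J_b$ are small

Put $Z_k=|\xi|+|\eta/\xi|$, with $Z_k=\infty$ for transverse $k$. For regular $b$ write
$$N=|\xi_b|,\qquad Z=Z_b,\qquad\text{so that}\quad 1\le N\le Z\le|b|.$$

**Lemma 6.** The sum $\sum_{n\ge4}J_{b,n}$ has size $Z^{-2}$.

*Proof.* Removing the two leading steps splits a path into two groups of vertices. The vertices of one group have the form $d$, and those of the other have the form $b+d$, with $|d|\le D$. Call a vertex *off-row* if $\xi_d\ne0$. We have
$$\mathsf P(d)=\xi_d(-\xi_b-iv_b)+O(D^2),\qquad \mathsf P(b+d)=\xi_d(\xi_b-iv_b)+O(D^2),\tag{4.2}$$
and the same formulas hold for $p_b$. Thus $\langle p_b\rangle^{-1}\le CD^2/Z$ at an off-row vertex.

Every minor step has an off-row endpoint, so there are at least $(n-2)/2$ off-row vertices. For $n\ge42$, use twenty of them in (3.2). For $5\le n<42$, use two of them in (3.1). The latter argument also covers $n=4$ when there are at least two.

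It remains to treat $n=4$ with exactly one off-row vertex. We may assume $|b|>2D$, since otherwise $Z\preceq1$. The two minor steps $m,m'$ are consecutive and $\xi_m+\xi_{m'}=0$. Exchanging them changes only the middle vertex, and preserves the marks and the monomial. By (4.2), the two values of $\mathsf P$ at the middle vertex have sum $O(D^2)$. Their reciprocals therefore have sum $O_D(Z^{-2})$. Average the coefficients of the two paths. ∎

## 5. Phase estimates

We divide the regular frequencies in the zone into three classes:

- *KP*: $\varepsilon|\eta|\le|\xi|\le1/\varepsilon$;
- *steep*: $|\xi|<\varepsilon|\eta|$ and $|\xi|\le1/\varepsilon$;
- *outer*: $|\xi|>1/\varepsilon$.

In the KP class, $\varepsilon Z\le2$, and no reduction to the zone occurs in terms with $D\le\varepsilon^{-\delta}$. Outside the KP class, $\varepsilon Z_b\ge1$.

For real $k$ in the zone with $|\xi|\ge1$, and for $i+j\le2$, we have
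$$\begin{aligned}|\partial_\xi^i\partial_\eta^j\phi|&\le C\langle\varepsilon Z_k\rangle^C|\xi|^{1-i-j}Z_k^{2-j},\\ |\partial_\xi^i\partial_\eta^j(\phi-\phi^0)|&\le C\langle\varepsilon Z_k\rangle^C\varepsilon^2|\xi|^{1-i-j}Z_k^{4-j}.\end{aligned}\tag{5.1}$$
To see this, write $\nu=\xi\,G(\varepsilon\xi,\varepsilon\eta/\xi)$, where $\operatorname{sinc}z=(\sin z)/z$ and
$$G(y_1,y_2)=\Big(\operatorname{sinc}^2\frac{y_1}2+\frac{y_2^2}4\operatorname{sinc}^2\frac{y_1y_2}4\Big)^{1/2}=1-\frac{y_1^2}{24}+\frac{y_2^2}8+O(|y|^4).$$
On $|y_1|\le\pi$, the function $G$ is smooth, at least $2/\pi$, and has polynomially bounded derivatives. Now use $\partial_\xi=\xi^{-1}(y_1\partial_1-y_2\partial_2)$ and $\partial_\eta=\varepsilon\xi^{-1}\partial_2$.

Let $g(k)=(|s_1|/|\nu|)\cos(\varepsilon\xi/2)$. For $\xi\neq0$ we have $-\partial_\xi\phi=24\varepsilon^{-2}(1-g)$. For all $k\neq0$ in the zone,
$$1-g\ge\tfrac12\max\Big(\frac{s_2^2}{\nu^2},\ \sin^2\frac{\varepsilon\xi}2\Big)\ge c\min(1,\varepsilon Z_k)^2.\tag{5.2}$$

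A regular factor is *native* if $\sigma=+$ and *foreign* if $\sigma=-$. For a term with only native factors, put $\Omega^0=\sum\phi^0(k)$.

**Lemma 7.** Let $b$ be in the KP class, and consider a term with regular factors.

(a) If all factors are native, then $\Omega\preceq Z^2$ and $\Omega-\Omega^0\preceq\varepsilon^2Z^4$. If in addition the $\xi$'s of the minor factors sum to zero, then $\Omega-\Omega^0\preceq\varepsilon^2Z^3$. If they do not, then $Z^2\preceq|\Omega|+Z$ and $Z^2\preceq|\Omega^0|+Z$.

(b) If the $\xi$'s of the foreign factors have a nonzero sum $\xi_*$, then $\varepsilon^{-2}\le|\Omega|+O_D(Z^2)$.

*Proof.* If $|k-b|\le 2D$ and $|\xi|\ge1$, then $Z_k\preceq Z\preceq Z_k$.

(a) Let the leading frequencies be $(\xi,\eta)$ and $-(\xi',\eta')$. By (5.1),
$$\Omega=\phi(\xi,\eta)-\phi(\xi',\eta)+O_D(Z).$$
The corresponding formula for $\Omega-\Omega^0$ has error $O_D(\varepsilon^2Z^3)$. This settles the case $\xi=\xi'$.

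If $\xi\ne\xi'$ have the same sign, integrate (5.1) and (5.2) between them.

If they have opposite signs, then $N,|\xi|,|\xi'|\le2D$, and $|\nu|\preceq1$ at both points. The upper bounds follow directly from (5.1). For the lower bound, note that $\phi(\xi,0)=O_D(1)$ and
$$\phi(\xi,\eta)-\phi(\xi,0)=24\varepsilon^{-2}\,\mathrm{sgn}(\xi)\frac{s_2^2}{|\nu|+|s_1|}.$$
The last expression has modulus $\succeq\eta^2$. The contributions of $\xi$ and $\xi'$ to $\Omega$ have the same sign, and $Z\le|\eta|+2D$. Hence $Z^2\preceq|\Omega|+Z$. The same arguments apply to $\phi^0$.

(b) We have
$$\Omega=\sum_{\rm all}\phi(k)-2\sum_{\rm foreign}\phi(k)-48\varepsilon^{-2}\xi_*.$$
By (a), both sums are $O_D(Z^2)$ unless exactly one leading factor is foreign. In that case the second sum is $O_D(NZ^2)$, and $N\le|\xi_*|+2D$. Divide by $|\xi_*|\geq1$. ∎

**Lemma 8.** If $\delta$ and then $\varepsilon$ are small enough, the phase of a quadratic half satisfies the following bounds.

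(a) If $b$ is not in the KP class and the minor factor is regular, then $|\Omega|\ge c\varepsilon^{-2}\min(1,|\nu_b|)$.

(b) If $b$ is in the KP class, both factors are regular and at least one is foreign, then $|\Omega|\succeq\varepsilon^{-2}$.

(c) If $b$ is in the KP class and both factors are native, then $|\Omega|,|\Omega^0|\succeq Z^2$.

*Proof.* Let $j=(m,\sigma)$ be the minor wave. The identity
$$\sin^2y+\sin^2y'-\sin^2(y-y')=2\sin y\sin y'\cos(y-y')$$
gives
$$(\nu_b-\nu_j)^2-\nu(b-m)^2=2\sum_{i=1}^2s_i(b)s_i(m)h_i-2\nu_b\nu_j,$$
where $h_1=\cos(\varepsilon(\xi_b-\xi_m)/2)$ and $|h_2|\le1$.

We have $|\nu_j|\ge c$ and $|s_2(m)|\le\varepsilon D$. So the right side has modulus at least $2|\nu_b\nu_j|(1-g(b)-C\varepsilon D)$. Factor the left side and use $|\nu(b-m)|\le|\nu_b|+|\nu_j|$. This yields
$$|\Omega|\ge c\varepsilon^{-2}\min(1,|\nu_b|)\,(1-g(b)-C\varepsilon D).\tag{5.3}$$
Together with (5.2), this proves (a).

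For (b), Lemma 7(b) shows that either $|\Omega|\ge\varepsilon^{-2}/2$ or $(\varepsilon Z)^2\ge cD^{-C}$. In the second case use (5.2) and (5.3). The error $\varepsilon D$ is much smaller than $D^{-C}$ when $\delta$ is small.

For (c), Lemma 7(a) gives the result unless $Z\le CD^C$. In that case $|\Omega-\Omega^0|\le1$ for small $\delta$. Moreover $|\Omega^0|\ge3$, by the KP-II resonance identity [Bo]
$$\phi^0(k)+\phi^0(k')-\phi^0(k+k')=3\xi\xi'(\xi+\xi')+\frac{3(\xi\eta'-\xi'\eta)^2}{\xi\xi'(\xi+\xi')}.$$
So both phases have modulus at least $2$, while $Z^2\preceq1$. ∎

## 6. Approximate actions for the lattice

**Proposition 9.** For each $\sigma$ and each $b\in\mathcal H\cup\mathcal T$ in the zone, there is a real function $I_{b,\sigma}$ whose derivative along (2.1) is an admissible sum of negligible terms. It has the following form.

(i) For $b\in\mathcal H$,
$$I_{b,\sigma}=|a_{b,\sigma}|^2+\mathbf 1_{\rm KP}(b)\sum_{n\ge3}J_{b,n}(u^\sigma)+(\text{an admissible sum of size }\varepsilon).$$

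(ii) For $b\in\mathcal T$,
$$I_{b,\sigma}=\Big|\frac{a_{b,\sigma}}{\varepsilon^2|b|}+B_{b,\sigma}\Big|^2,$$
where $|B_{b,\sigma}|^2$ is admissible, has size $|b|^{-1}$ and contains only regular factors.

*Proof.* By symmetry, take $\sigma=+$ and write $u=u^+$.

Suppose a term $E$ occurs in $\dot I$, or a half $E$ occurs in $\dot\zeta-i\varpi_b\zeta$. To *remove* $E$ means to add $-E/(i\Omega)$ to $I$ or to $\zeta$. This cancels $E$ and creates the substitutions of $-E/(i\Omega)$. Note that
$$\frac d{d\tau}|\zeta|^2=2\,\mathrm{Re}\,\bar\zeta(\dot\zeta-i\varpi_b\zeta).$$

**Step 1: steep $b$.** Here $c\le|\nu_b|\le C\varepsilon|b|$, so $\nu_b^2\le C|b|$. Start from $\zeta=a_b$. The cubic halves in (2.1) are negligible. By (R2), so are the quadratic halves with a transverse minor factor.

Remove the others using Lemma 8(a). The correction has size $\varepsilon^2|\nu_b|\le C\varepsilon$. Its substitutions have size $\varepsilon^2\nu_b^2$ and are negligible. Take $I=|\zeta|^2$.

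**Step 2: transverse $b$.** Here $|\nu_b|\asymp\varepsilon|b|$. Start from $\zeta=a_b/(\varepsilon^2|b|)$. In its equation the quadratic halves have size $\varepsilon^{-1}$ and the cubic halves have size $\varepsilon$.

In a quadratic half, the factors are either both transverse or both regular. Halves of the first type are negligible by (R2). Remove those of the second type using Lemma 8(a). The correction has size $\varepsilon+|b|^{-1}$. By (R1), its substitutions have size
$$(\varepsilon+|b|^{-1})(1+\varepsilon|b|)\le2(|b|^{-1}+\varepsilon^2|b|).$$
The original cubic halves also have this size.

A half of this size is negligible if it contains a transverse factor. It is also negligible if $\varepsilon|b|\ge(C_2D^{C_2})^{-1}$, for any fixed $C_2$. For every other half, (5.1) gives
$$\Omega\in24\varepsilon^{-2}\mathbb Z-\varpi_b+O_D(|b|^2),\qquad c|b|/\varepsilon\le|\varpi_b|\le12\varepsilon^{-2}.$$
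If $C_2$ is large, then $|\Omega|\ge c|b|/\varepsilon$. These halves have size $|b|^{-1}$, and for them $|\nu_b|\le1$.

Remove them. The correction and its substitutions have size $\varepsilon|b|^{-2}$. Apply the same alternative once more. The halves then left have size $\varepsilon^2|b|^{-3}$ and are negligible.

The total correction contains only regular factors. Its size is $\varepsilon+|b|^{-1}\le C|b|^{-1/2}$. Take $I=|\zeta|^2$.

**Step 3: KP and outer $b$.** In both classes, $|\nu_b|\asymp N\le\pi/\varepsilon$. For regular waves, split the vector field (2.1) as $X_1+X_2+X_3$. Here $X_1$ is the linear part, $X_2$ is the quadratic part with two regular factors, and $X_3$ is the rest.

Applied to a term of size $1$ with regular factors, $X_3$ gives negligible terms. For a cubic substitution or a transverse minor factor, this follows from (R1) and (R2). If a leading factor is transverse, then $N\le D$. The coefficient is then $O_D(1)$, and (R2) gains $O_D(\varepsilon^2|b|)$.

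Call a term *removable* if it has size $\varepsilon^2(|b|+|\Omega|)$. Such a term is negligible when $|\Omega|\le|b|$. Otherwise it can be removed by a correction of size $\varepsilon^2$, whose substitutions are negligible. So it suffices to find a function of the form (i) whose derivative consists of negligible and removable terms.

Put
$$B=-\sum\frac{3\nu_b}\Omega\,a_ja_{j'},\qquad \zeta=a_b+B,$$
where the sum runs over quadratic halves with regular factors and $D\le\varepsilon^{-\delta}$. In the KP class also put
$$B^0=-\sum_{k+k'=b}\frac{3\xi_b}{\Omega^0}\,u_ku_{k'},\qquad W=\sum_{n\ge4}J_{b,n}(u)-|B^0|^2.$$
In the outer class put $B^0=W=0$. Let $B^1=B-B^0$.

In the KP class, Lemma 8(c) shows that $B^0$ has size $N/Z^2$. With Lemma 6, it follows that $|B^0|^2$ and $W$ have size $Z^{-2}$. In both classes,
$$B^1\text{ has size }\varepsilon^2N,\qquad B\text{ and }B^0\text{ have size }1/N.\tag{6.1}$$
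For native halves in the KP class, this follows from Lemmas 7(a) and 8(c) and the bound $|\nu_b-\xi_b|\le C\varepsilon^2NZ^2$. For the other halves it follows from Lemma 8(a),(b).

In the KP class, both $J_{b,3}$ and $2\,\mathrm{Re}(\bar u_bB^0)$ solve $Y_1F=-Y_2|u_b|^2$. Every cubic phase $\Omega^0$ is nonzero, so they coincide. Thus
$$\sum_{n\ge2}J_{b,n}=|u_b+B^0|^2+W,$$
and Lemma 3 gives
$$2\,\mathrm{Re}\big((\bar u_b+\bar B^0)Y_2B^0\big)+(Y_1+Y_2)W=0.\tag{6.2}$$
This identity is trivial in the outer class.

By (6.1), the function $|\zeta|^2+W$ has the form (i). Up to negligible halves, $\dot\zeta-i\varpi_b\zeta=X_2B$. Subtracting (6.2), we obtain, up to negligible terms,
$$\begin{aligned}\frac d{d\tau}(|\zeta|^2+W)={}&2\,\mathrm{Re}\big(\bar B^1X_2B+\bar B^0X_2B^1\big)\\&+(X_1-Y_1)W+(X_2-Y_2)(W+|B^0|^2)\\&+2\,\mathrm{Re}\,\bar a_b(X_2B-Y_2B^0).\end{aligned}\tag{6.3}$$
By (6.1) and (R1), the first line has size $\varepsilon^2N$. It is negligible.

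**Step 4: the second line of (6.3) is removable.** This line occurs only in the KP class.

The operator $X_1-Y_1$ multiplies a term by $i(\Omega-\Omega^0)$. Lemma 7(a) gives $\Omega-\Omega^0\preceq\varepsilon^2Z^2(Z+|\Omega|)$. Since $W$ has size $Z^{-2}$ and $Z\le|b|$, the result is removable.

The operator $X_2-Y_2$ produces two types of terms from a native term.

- Both new factors are native. The coefficient is multiplied by $3i(\nu(k)-\xi)=O_D(\varepsilon^2NZ^2)$, where $k$ is the substituted frequency.
- At least one new factor is foreign. The coefficient is multiplied by $O_D(N)$. Also $\xi_*\ne0$, so Lemma 7(b) gives $1\preceq\varepsilon^2(|\Omega|+Z^2)$.

For both types, the multiplier is therefore
$$O_D\big(\varepsilon^2N(|\Omega|+Z^2)\big),\tag{6.4}$$
where $\Omega$ is the phase of the new term. The factor $N$ can be omitted if $|k|\le D$. Multiplying (6.4) by $Z^{-2}$ gives size $\varepsilon^2(|\Omega|+N)$, which is removable.

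**Step 5: the third line of (6.3) is removable.** Write
$$X_2B-Y_2B^0=X_2B^1+(X_2-Y_2)B^0.$$
By (6.1), (6.4) and the size of $B^0$, each contribution has size $\varepsilon^2(N^2+|\Omega|)$. If the substituted frequency has modulus at most $D$, the size improves to $\varepsilon^2(N+|\Omega|)$, which is removable.

Symmetrise the coefficients in the three factors of the half. Denote the minor waves by $j=(m,\sigma)$ and $j'=(m',\sigma')$. Any family of terms on which $N^2\preceq|b|+|\Omega|$ is removable. So we may assume:

- $N\ge C_3D^{C_3}$, with $C_3$ a large fixed constant;
- $|\eta_b|\le N^2$, and hence $Z\asymp N$;
- the leading wave $h$ has $\nu_h$ of the same sign as $\nu_b$, since otherwise $|\Omega|\ge c\varepsilon^{-2}N\geq cN^2$.

Apart from a removable contribution, the coefficient comes from substituting a wave of frequency $b-m$ or $b-m'$. If the $\nu$ of that wave has sign opposite to $\nu_b$, its coefficient in $B$ is $O(\varepsilon^2)$. Its contribution is then $O_D(\varepsilon^2N)$.

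Near $b$, put $\tilde\nu=\mathrm{sgn}(\nu_b)|\nu|$. What remains of the coefficient in $X_2B$ is $-6i(K_j+K_{j'})$, where
$$K_j=\frac{\nu_b\,\tilde\nu(b-m)}{\Omega_j},\qquad \Omega_j=24\varepsilon^{-2}\big(\tilde\nu(b-m)-\nu_b+\nu_j\big).$$

*Case 1: $b$ is outer, or at least one of $j,j'$ is foreign.* Then $Y_2B^0$ does not contribute.

We may assume $|\Omega_j|,|\Omega_{j'}|\succeq\varepsilon^{-2}$. Lemma 8 gives this directly unless $b$ is in the KP class and exactly one minor wave is foreign. In that situation, Lemma 7(b) gives either $|\Omega|\ge\varepsilon^{-2}/2\ge N^2/2$, so that the term is removable, or $Z^2\succeq\varepsilon^{-2}$, so that Lemma 8(c) supplies the missing bound.

Near $b$ we have $|\nabla\tilde\nu|\le C$ and $|\nabla^2\tilde\nu|\le C/N$. Hence $\Omega_j+\Omega_{j'}=\Omega+O_D(\varepsilon^{-2}/N)$. It follows that
$$K_j+K_{j'}=\nu_b^2\,\frac{\Omega_j+\Omega_{j'}}{\Omega_j\Omega_{j'}}+O_D(\varepsilon^2N)\preceq\varepsilon^4N^2|\Omega|+\varepsilon^2N.$$
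This is removable because $\varepsilon N\le\pi$.

*Case 2: $b$ is in the KP class and $j,j'$ are native.* If $\xi_m+\xi_{m'}\ne0$, Lemma 7(a) gives $N^2\preceq|\Omega|+|b|$. So assume $\xi_{m'}=-\xi_m$.

Subtracting $Y_2B^0$ replaces $K_j$ by $K_j-K_j^0$, and likewise for $j'$, where
$$K_j^0=\frac{\xi_b(\xi_b-\xi_m)}{\Omega_j^0},\qquad \Omega_j^0=\phi^0(b-m)-\phi^0(b)+\phi^0(m).$$
Let $\phi_\xi,\phi^0_\xi$ denote derivatives at $b$. By (5.1) and (5.2), $|\phi_\xi|\asymp|\phi^0_\xi|\asymp N^2$. Both $\phi_\xi-\phi^0_\xi$ and $\nu_b^2-\xi_b^2$ are $O(\varepsilon^2N^4)$. Taylor's formula and (5.1) give
$$\begin{aligned}\Omega_j&=-\xi_m\phi_\xi+O_D(N),\qquad \Omega_j^0=-\xi_m\phi^0_\xi+O_D(N),\\ \Omega_j-\Omega_j^0&=-\xi_m(\phi_\xi-\phi^0_\xi)+O_D(\varepsilon^2N^3),\\ \nu_b\nu(b-m)-\xi_b(\xi_b-\xi_m)&=\nu_b^2-\xi_b^2+O_D(\varepsilon^2N^3).\end{aligned}$$
Consequently
$$\begin{aligned}K_j-K_j^0&=\frac{\nu_b\nu(b-m)-\xi_b(\xi_b-\xi_m)}{\Omega_j}-\frac{\xi_b(\xi_b-\xi_m)(\Omega_j-\Omega_j^0)}{\Omega_j\Omega_j^0}\\&=-\frac1{\xi_m}\Big(\frac{\nu_b^2}{\phi_\xi}-\frac{\xi_b^2}{\phi^0_\xi}\Big)+O_D(\varepsilon^2N).\end{aligned}$$
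The main terms for $j$ and $j'$ cancel, and the remainder is negligible. ∎

None of the constants in Sections 5 and 6 depends on the weight $w$. We now fix $r$ so large that Lemma 5 applies to all the sums above.

## 7. The remaining modes

The sets $\mathcal S$ and $\mathcal G$ need a non-perturbative argument. The hypotheses of Theorem 1 give $f_k(0)\le R_1e^{-\rho_1|k|}$, with $R_1,\rho_1>0$ independent of $\varepsilon$.

**Lemma 10.** Suppose that (H) holds on $[0,\tau]$ and that $\varepsilon$ is small. Then
$$\big|\,\|u^\pm(\tau)\|^2-\|u^\pm(0)\|^2\big|\le C\varepsilon^2(1+\tau).$$
Moreover, for every regular $k$ with $|\eta/\xi|\ge V$,
$$|u^\pm_k(\tau)|\le|\xi|\sqrt{\lambda_*}+\lambda_*+C\varepsilon^2,\qquad \lambda_*:=C'/V+C\varepsilon^2\tau.$$
Here $C$ may depend on all the constants in (H), but $C'$ depends only on $R_1,\rho_1,\Lambda$.

*Proof.* By (H), the $a_j$ decay exponentially, and the transverse ones carry an extra factor $\varepsilon^2$. The effects of reduction to the zone are exponentially small. So (2.1) and (5.1) give, in every fixed $C^p$ norm,
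$$\dot u^\pm=\pm\big(Y_1u^\pm+3\partial_x(u^++u^-)^2\big)+O(\varepsilon^2).$$
By symmetry we treat only $u^+$. Let $\Pi$ subtract the $x$-mean, and put
$$\tilde u=u^++\frac{\varepsilon^2}8\partial_x\big(u^+\partial_x^{-1}u^-\big)+\frac{\varepsilon^2}{16}\Pi\big((u^-)^2\big).$$
The operator $\partial_\tau-24\varepsilon^{-2}\partial_x$ sends $u^+$ to $O(1)$ and $u^-$ to $-48\varepsilon^{-2}u^-_x+O(1)$. The corrections therefore cancel the coupling terms, and
$$\dot{\tilde u}=Y_1\tilde u+Y_2\tilde u+O(\varepsilon^2).\tag{7.1}$$
The KP-II vector field conserves the $L^2$ norm, which gives the first claim.

For real $v$, let $\mathsf L_v=\partial_y-\partial_x^2-v\partial_x-\tilde u$. The period map in $y$ of the equation $\mathsf L_v\psi=0$ is compact and strongly positive on $C(\mathbb R/2\pi\mathbb Z)$. By the Krein–Rutman theorem (see [He]), the spectral radius of such a map is a positive, algebraically simple eigenvalue, with positive eigenvectors for the map and its adjoint.

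Hence there are a real $\lambda$ and smooth, positive, doubly periodic functions $\psi,\psi^*$ such that
$$(\mathsf L_v+\lambda)\psi=0,\qquad(\mathsf L_v^*+\lambda)\psi^*=0.$$
By simplicity, they can be chosen differentiably in $\tau$. We establish three properties of $\lambda$.

*Slow variation.* Differentiating the eigenvalue equation gives
$$\dot\lambda\int\psi\psi^*=\int\dot{\tilde u}\,\psi\psi^*.$$
Conjugating (2.2) by $e^{vx/2}$ writes $Y_1\tilde u+Y_2\tilde u$ as the commutator of $\mathsf L_v+\lambda$ with a differential operator with periodic coefficients. This part contributes zero to the integral. Since $\psi\psi^*>0$, (7.1) gives $|\dot\lambda|\le C\varepsilon^2$.

*Initial bound.* For any smooth periodic $h$, we have $\int\psi^*(\mathsf L_v+\lambda)e^h=0$. Therefore
$$\lambda\le\max\big(\tilde u+vh_x-h_y+h_{xx}+h_x^2\big).$$
At $\tau=0$ choose $h=-v^{-1}\partial_x^{-1}\tilde u$. This gives $\lambda(0)\le C'/|v|$ for $|v|\geq1$. Thus $\lambda(\tau)\le\lambda_*$ when $|v|\ge V$.

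*Coercivity.* Write $\psi=e^\chi$. Then
$$\tilde u=\lambda+\chi_y-v\chi_x-\chi_{xx}-\chi_x^2.$$
Averaging shows that $\lambda$ is the mean of $\chi_x^2$. Choose $v=\eta/\xi$ and take the $k$-th Fourier coefficient. The part $\chi_y-v\chi_x$ drops out, and
$$|\tilde u_k|=|\xi^2\chi_k-(\chi_x^2)_k|\le|\xi|\sqrt\lambda+\lambda.$$
This proves the second claim. ∎

## 8. Proof of Theorem 1

By time reversal it suffices to consider $\tau\ge0$. The numbers $\kappa,\delta,r$ are already fixed. We choose the other constants in the following order, uniformly over the allowed data and lattices.

1. Choose $R$ such that $\|f(0)\|\le R$.
2. Choose $A$ such that $2(R+1)A^{-1/20}\le\kappa$ and
$$\sum_{|k|>A}R_1^2e^{-\rho_1|k|}\langle k\rangle^{2r}\le\kappa^2/100.$$
3. Choose $V\ge A$ so large that the bounds $|u_k^\pm|\le2\big(A\sqrt{2C'/V}+2C'/V\big)$ on $\mathcal G$ imply $\|f\|_{\ell^2(\mathcal G)}\le\kappa/4$. This is possible because $\#\mathcal G$ is bounded independently of $V$.
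4. Choose $\rho_*\le\min(1,\rho_1/2)$ such that $w\le2$ on $\mathcal S\cup\mathcal G$. Since $|k|>A$ on $\mathcal G\cup\mathcal H$, we get $\|wf(0)\|_{\ell^2(\mathcal G\cup\mathcal H)}\le\kappa/10$.
5. By Lemma 5 and Proposition 9(ii), there is $C_4$, independent of $M$, such that under (H)
$$\sum_\sigma\sum_{b\in\mathcal T}\langle b\rangle w_b^2|B_{b,\sigma}|^2\le C_4,\qquad\|wf(0)\|^2_{\ell^2(\mathcal T)}\le C_4.$$
Choose $d_0\in(0,1]$ with $4C_4d_0\le\kappa^2/100$, and put $M^2=\kappa^2/d_0+4C_4$.

From now on, $C$ may depend on all these constants. Let $\rho(\tau)=\rho_*-\Theta\varepsilon^2\tau$, and consider $0\le\tau\le T_1\varepsilon^{-2}$. The constants $\Theta$ and $T_1\le\rho_*/(2\Theta)$ are chosen below, and $\varepsilon$ is taken small last.

Hypothesis (H) holds strictly at $\tau=0$. Work on an interval starting at $0$ on which it holds. For $\theta\in\{0,1\}$ define
$$\mathcal F_\theta=\sum_\sigma\Big(\sum_{b\in\mathcal H}|b|^\theta w_b^2I_{b,\sigma}+d_0\sum_{b\in\mathcal T}|b|^\theta w_b^2I_{b,\sigma}\Big),\qquad \mathcal N=\big\||k|^{1/2}wf\big\|^2,$$
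with all sums restricted to the zone.

**Comparison with the norms.** For small $\varepsilon$, Proposition 9, (4.1) and Lemma 5 give
$$\Big|\mathcal F_0-\|wf\|_{\ell^2(\mathcal H)}^2-d_0\sum_\sigma\sum_{b\in\mathcal T}w_b^2I_{b,\sigma}\Big|\le\frac{\kappa^2}{100}+C\varepsilon\le\frac{\kappa^2}{50}.\tag{8.1}$$
In particular $\mathcal F_0(0)\le\kappa^2/25$. For transverse $b$,
$$\sum_\sigma I_{b,\sigma}\ge\tfrac12f_b^2-\sum_\sigma|B_{b,\sigma}|^2.\tag{8.2}$$
The finite set $\mathcal S\cup\mathcal G$ contributes at most $C$ to $\mathcal N$. So (8.2) and the same estimates with $\theta=1$ give
$$\mathcal F_1\ge\Big(\frac{d_0}2-C\varepsilon\Big)\mathcal N-C\ge\frac{d_0}4\mathcal N-C.$$

**Evolution.** We have $\frac d{d\tau}w_b^2=-2\Theta\varepsilon^2|b|w_b^2$. Every $\dot I_{b,\sigma}$ is negligible, so Lemma 5 gives
$$\dot{\mathcal F}_0\le-2\Theta\varepsilon^2\mathcal F_1+C\varepsilon^2\mathcal N\le\varepsilon^2\Big(C-\frac{\Theta d_0}2\Big)\mathcal N+2C\Theta\varepsilon^2.$$
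The constant $C$ does not depend on $\Theta$. Choose $\Theta=2C/d_0$. Then, for $T_1$ small enough,
$$\mathcal F_0(\tau)\le\frac{\kappa^2}{25}+2C\Theta T_1\le\frac{\kappa^2}5.$$

**Closing the bootstrap.** By (8.1) and (8.2),
$$\|wf\|_{\ell^2(\mathcal H)}^2\le\frac{\kappa^2}4,\qquad\|wf\|_{\ell^2(\mathcal T)}^2\le\frac{\kappa^2}{2d_0}+2C_4=\frac{M^2}2.$$
Decrease $T_1$, and then $\varepsilon$, if necessary. Lemma 10 and the choice of $V$ give
$$\|f\|_{\ell^2(\mathcal S)}\le R+\tfrac12,\qquad\|wf\|_{\ell^2(\mathcal G)}\le\frac\kappa2.$$
All three inequalities in (H) are now strictly improved.

These bounds also prevent blow-up of the finite-dimensional system (2.1), and the mean of $P$ is recovered by integration. By continuity, the solution exists and satisfies (H) for all $0\le\tau\le T_1\varepsilon^{-2}$, that is, for $0\le t\le24T_1\varepsilon^{-5}$.

On this interval $f_k\le Ce^{-\rho_*|k|/2}$. Finally,
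$$\mathcal E_k=\frac{\varepsilon^4f_k^2}{4\alpha^2}\quad(\xi\neq0),\qquad \mathcal E_k=\frac{\varepsilon^8|k|^2f_k^2}{4\alpha^2}\quad(\xi=0).$$
Since $\varepsilon=\pi\mu$ and $\ell\asymp1$, Theorem 1 follows. ∎

## References

[BM] D. Bambusi, A. Maspero, *Birkhoff coordinates for the Toda lattice in the limit of infinitely many particles with an application to FPU*, J. Funct. Anal. 270 (2016); arXiv:1407.4315.

[BP1] D. Bambusi, A. Ponno, *On metastability in FPU*, Comm. Math. Phys. 264 (2006).

[BP2] D. Bambusi, A. Ponno, *Long time stability of low-frequency packets of modes at finite total energy*, arXiv:2609.23119.

[Bo] J. Bourgain, *On the Cauchy problem for the Kadomtsev–Petviashvili equation*, Geom. Funct. Anal. 3 (1993).

[Dr] V. S. Dryuma, *Analytic solution of the two-dimensional Korteweg–de Vries equation*, JETP Lett. 19 (1974).

[FKT] J. Feldman, H. Knörrer, E. Trubowitz, *Riemann Surfaces of Infinite Genus*, AMS, 2003.

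[GP] M. Gallone, S. Pasquali, *Metastability phenomena in two-dimensional rectangular lattices with nearest-neighbour interaction*, Nonlinearity 34 (2021), 4983–5044; arXiv:1911.12648.

[GPo] M. Gallone, A. Ponno, *Hamiltonian field theory close to the wave equation: from Fermi–Pasta–Ulam to water waves*, arXiv:2202.13454.

[He] P. Hess, *Periodic-Parabolic Boundary Value Problems and Positivity*, Longman, 1991.

[HJ] Y. Hong, J. Jang, *Long-time Korteweg–de Vries approximation for the Fermi–Pasta–Ulam–Tsingou system*, arXiv:2609.30668.

[HL] E. Hairer, C. Lubich, *On the energy distribution in Fermi–Pasta–Ulam lattices*, Arch. Ration. Mech. Anal. 205 (2012).

[HP] N. Hristov, D. E. Pelinovsky, *Justification of the KP-II approximation in dynamics of two-dimensional FPU systems*, arXiv:2111.03499.

[KM] C. E. Kenig, Y. Martel, *Global well-posedness in the energy space for a modified KP II equation via the Miura transform*, Trans. Amer. Math. Soc. 358 (2006).

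[Kr] I. M. Krichever, *Spectral theory of two-dimensional periodic operators and its applications*, Russian Math. Surveys 44:2 (1989), 145–225.

[KVZ] R. Killip, M. Vişan, X. Zhang, *Low regularity conservation laws for integrable PDE*, Geom. Funct. Anal. 28 (2018).

[Pö] J. Pöschel, *Hill's potentials in weighted Sobolev spaces and their spectral gaps*, Math. Ann. 349 (2011).

[PS] D. E. Pelinovsky, G. Schneider, *KP-II approximation for a scalar FPU system on a 2D square lattice*, arXiv:2207.10142.
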